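\documentclass[fleqn,twoside]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheoremstyle{sc}{6pt}{6pt}{\itshape}{}{\scshape}{.}{1em}{}
\theoremstyle{sc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{quoted}{Theorem}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dist}{\operatorname{Dist}}

\title{Sharp UV/IR Connection and Leaf Duality in Algebraic Holography}
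\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive net of local observables on anti-de Sitter space, with positive
energy, is restricted to the leaves of the Poincar\'e foliation. The
restrictions are local nets, and they form a renormalization group trajectory
ending at the Rehren dual. In a metric that measures loss of localization, the
leaves at depths $z$ and $w$ are at distance exactly $|z-w|$. If the bulk has
the time-slice property, this remains true up to unitary equivalence, and $z$
is the distance of the leaf theory from the class of all scale invariant
theories. A single leaf net with its vacuum then determines its own depth, the
anti-de Sitter symmetry and every local algebra of the bulk.
\end{abstract}

\section{Introduction}

In the AdS-CFT correspondence \cite{malda}, depth in anti-de Sitter (AdS)
space plays the role of a length scale of the boundary theory. This is the
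\emph{UV/IR connection} \cite{suss}, on which the holographic renormalization
group (RG) rests. Ribeiro \cite{rib1} proposed a version of it for
\emph{Rehren duality} \cite{rehren}, which identifies the algebras of bulk
wedges with those of boundary diamonds. He attached the algebra of a whole
wedge to its trace on the leaf at depth $z$, and observed that the resulting
``leaf net'' scales like the boundary net down to the scale $z$. That agreement
is built into the definition, and the nets so defined are in general not local.

Local restrictions to the leaves are known for Wightman fields \cite{bros1}.
They tend to a conformal field if the correlation functions are assumed to have
a power-law limit at the boundary \cite{bros2}, and this limit can be read as
a scaling limit \cite{lectures}. In \cite{rib2} it is contrasted with Rehren
duality, which relabels algebras and takes no limit. For free bulk fields there
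are also inclusions between bulk and boundary algebras \cite{dw}, and a
description of the radial direction by algebras of boundary time bands
\cite{ll,gl}. In particular, Gesteau and Liu \cite{gl} measure the total depth
of the bulk by commutants of such algebras.

Here we construct local leaf nets $\fC_z$, $z\geq0$, without using fields,
field equations or boundary asymptotics, and prove the following.
\begin{itemize}
\item $\fC_0$ is the Rehren dual. The distance between $\fC_z$ and $\fC_w$ is
exactly $|z-w|$ (Theorem \ref{t:uvir}).
\item All leaf nets have the same infrared scaling limits. Under a standard
compactness condition, these limits are the Rehren dual (Theorem \ref{t:ir}).
\item If the bulk has the time-slice property, $z$ is a unitary invariant of
$\fC_z$, equal to its distance from the class of all RG fixed points
(Theorem \ref{t:echo}).
\item Under the same hypothesis, Rehren duality extends to finite depth: every
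isomorphism between leaf nets of positive depth is an isomorphism of the entire
bulk theories (Theorem \ref{t:dual}; for a two-dimensional boundary we also
assume parity).
\end{itemize}
An example shows that the last two results fail without the time-slice
property. As in \cite{rib1}, the background is fixed, so gravitational effects
are outside our scope. Unlike \cite{rib1}, we assume a vacuum representation
and a bulk theory generated by the observables of small regions. This is the
setting of quantum field theory on AdS; it does not cover the Rehren dual of
an arbitrary conformal net.

\section{Algebraic Holography}

We first fix the setting, and then prove the property of bulk nets on which
the later sections depend.

\subsection{Geometry}

Let $\sM_d$ be Minkowski space of dimension $d\geq2$, with points
$x=(t,\mathbf{x})$ and standard basis $e_0,\dots,e_{d-1}$. By $AdS$ we mean the
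universal covering of $(d+1)$-dimensional anti-de Sitter space, and by $G$ the
universal covering of $SO_e(d,2)$. The Poincar\'e patch is
\begin{equation}
\sP=\{(x,\zeta):x\in\sM_d,\ \zeta>0\},\qquad
ds^2=\zeta^{-2}(dx\cdot dx-d\zeta^2).
\end{equation}
We regard $\sP$ as a half-space in $\sM_{d+1}$, from which it inherits its
causal relations. The symbols $I^\pm$ denote open light cones in $\sM_{d+1}$.
The group $G$ contains the Poincar\'e transformations of $x$, which preserve
each \emph{leaf} $\zeta=z$, and the dilations
$(x,\zeta)\mapsto(\lambda x,\lambda\zeta)$.

A \emph{diamond} $\sK\subset\sM_d$ is an open double cone with tips $p$ and
$q=p+2rn$. Here $r>0$ is its \emph{radius}, and the future timelike unit vector
$n$ is its \emph{axis}. We write $\sK_r$ for the diamond with tips $\pm re_0$,
and $\sK^\delta$ for the diamond with tips $p-\delta n$ and $q+\delta n$. For
$z\geq0$ put
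\begin{equation}
\sD_z(\sK)=I^+(p,z)\cap I^-(q,z)\cap\sP .
\end{equation}
If $r<z$, this is a relatively compact double cone of the bulk. If $z=0$, it is
the \emph{wedge} that Rehren associates with $\sK$.

With $\rho=(|\mathbf{x}|^2+\zeta^2)^{1/2}$, the standard wedge is
$\sW=\sD_0(\sK_1)=\{|t|+\rho<1\}$. Its \emph{base} is
$\Sigma=\{t=0,\ \rho<1\}\subset\sP$. The slice $t=0$ of $\sP$ is a hyperbolic
space in which $\rho=1$ is a totally geodesic hyperplane. Hence a rotation
$g_\pi\in G$ by the angle $\pi$ maps $\Sigma$ onto $\Sigma'=\{t=0,\ \rho>1\}$.
The latter is the base of the opposite wedge $\sW'=g_\pi\sW$.

\subsection{Observables}

An \emph{AdS net} assigns to each open set $\sO\subset AdS$ a von Neumann
algebra $\fA(\sO)$ on a Hilbert space $\sH$, $\dim\sH>1$, subject to:
\begin{itemize}
\item\textbf{Additivity:} $\fA(\bigcup_i\sO_i)=\bigvee_i\fA(\sO_i)$. This
implies isotony.
\item\textbf{Locality:} the algebras of two regions commute if no causal curve
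joins the regions.
\item\textbf{Covariance:} $U(g)\fA(\sO)U(g)^*=\fA(g\sO)$ for a strongly
continuous unitary representation $U$ of $G$.
\item\textbf{Vacuum:} the translations $U(x)$, $x\in\sM_d$, have spectrum in
the closed forward cone. Their invariant vectors are the multiples of a unit
vector $\Omega$, which is $G$-invariant and cyclic for $\fA(AdS)$.
\end{itemize}
By Rehren's theorem \cite{rehren}, the \emph{boundary net}
\begin{equation}
\fB(\sK):=\fA(\sD_0(\sK))
\end{equation}
is local and conformally covariant, with the same $U$ and $\Omega$. The next
lemma collects standard facts; compare \cite{bs}.

\begin{lemma}\label{l:basic}
Let $\sO$ be open and non-empty. Then {\rm(i)} $\Omega$ is cyclic for
$\fA(\sO)$; {\rm(ii)} $\fA(\sP)=B(\sH)$; {\rm(iii)} $\fA(\sO)$ is not abelian.
\end{lemma}

\begin{proof}
(i) Let $\psi\perp\fA(\sO)\Omega$, and let $h_s$ be a conjugate in $G$ of the
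time translations. For $A_j\in\fA(\sO_1)$ with $\sO_1\Subset\sO$, the function
$\langle\psi,U(h_{s_1})A_1\cdots U(h_{s_k})A_k\Omega\rangle$ vanishes for small
$s_j$. It extends holomorphically to $\operatorname{Im}s_j>0$, so it vanishes
identically. By additivity, $\psi\perp\fA(\bigcup_sh_s\sO)\Omega$. Finitely many
such subgroups generate $G$, which acts transitively. Iteration therefore gives
$\psi\perp\fA(AdS)\Omega$, so $\psi=0$.

(ii) For $A\in\fA(\sP)$ and $B\in\fA(\sP)'$ we have
$\langle B^*\Omega,U(x)A\Omega\rangle=\langle A^*\Omega,U(-x)B\Omega\rangle$.
By the spectrum condition this function is constant. By (i), $B^*\Omega$ is
translation invariant, hence a multiple of $\Omega$, and $B$ is a scalar.

(iii) An abelian von Neumann algebra with a cyclic vector is maximal abelian.
So if $\fA(\sO)$ were abelian, it would equal $\fA(\sO_1)$ for every non-empty
open $\sO_1\subset\sO$. It would then be invariant under a neighbourhood of the
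identity in $G$, hence under $G$. By additivity and (ii) it would be $B(\sH)$,
which is not abelian.
\end{proof}

\subsection{Timelike tubes}

We need to know that the observables near a timelike curve generate those of
the double cone it spans. In flat space this is the timelike tube theorem of
Borchers and Araki \cite{borchers,araki}. Strohmaier and Witten \cite{sw}
proved it on analytic spacetimes for algebras generated by fields in an
analytic state. We have no fields, so we derive it from the following flat
result.

\begin{quoted}[Double cone theorem \cite{borchers,vlad}]
Let $T$ be a continuous unitary representation of the translations of $\sM_2$
with spectrum in the closed forward cone, and let $A,B$ be bounded operators.
If $[B,T(a)AT(a)^*]=0$ for all $a$ in a neighbourhood of a compact timelike
segment, then the same holds in the diamond spanned by that segment.
\end{quoted}

(Between vectors of bounded energy, the two terms of the commutator extend
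holomorphically to the forward and backward tubes. This reduces the statement
to the usual one for functions.)

For open $\sN\subset\sP$, let $\widehat\sN$ be the union of all open
$\sO\subset\sP$ with $\fA(\sO)\subset\fA(\sN)$. It is open and contains $\sN$,
and $\fA(\widehat\sN)=\fA(\sN)$ by additivity.

\begin{proposition}\label{p:tube}
If $\sN$ contains a smooth future directed timelike curve from $P$ to $Q$,
endpoints included, then $I^+(P)\cap I^-(Q)\cap\sP\subset\widehat\sN$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $f$ be smooth near $Y\in\sP$, with $f(Y)=0$ and non-zero
spacelike gradient. Suppose that $\widehat\sN$ contains all points near $Y$
where $f<0$. We claim that $Y\in\widehat\sN$.

Since $d\geq2$, the group $G$ is transitive on triples consisting of a point, a
future timelike unit vector and a spacelike unit vector orthogonal to it.
Choose $g\in G$ which maps the point $(0,1)$ to $Y$, the vector $e_0$ into
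$\ker df(Y)$, and the vector $e_1$ to the unit normal pointing towards $f>0$.
Let $h(t,s)$ be the translation by $te_0+se_1$, conjugated by $g$. Then
\[
f(h(t,s)Y)=\kappa s+O(t^2+s^2),\qquad\kappa>0 .
\]
For small $\varepsilon$ it follows that $h(t,s)Y\in\widehat\sN$ on the segment
$S=\{|t|\leq\varepsilon,\ s=-\varepsilon/2\}$. By compactness, $Y$ has a
neighbourhood $\sO\subset\sP$ such that $h(a)\sO\subset\widehat\sN$ for all $a$
near $S$. Apply the double cone theorem to $T=U\circ h$, $A\in\fA(\sO)$ and
$B\in\fA(\sN)'$. The diamond spanned by $S$ contains $a=0$, so $[B,A]=0$. Thus
$\fA(\sO)\subset\fA(\sN)$, as claimed.

\emph{Step 2.} We deform the curve as in the proof of Holmgren's theorem. Write
$\mathbf{y}=(\mathbf{x},\zeta)$, and let the given curve be
$(t,\mathbf{y}_0(t))$, $t_P\leq t\leq t_Q$. Any point of
$I^+(P)\cap I^-(Q)\cap\sP$ lies on a smooth timelike curve
$(t,\mathbf{y}_1(t))$ in $\sP$ from $P$ to $Q$. The curves
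$\mathbf{y}_\sigma=(1-\sigma)\mathbf{y}_0+\sigma\mathbf{y}_1$,
$0\leq\sigma\leq1$, are timelike and lie in $\sP$. Fix $\varepsilon>0$ so small
that the compact tubes
\[
\Theta_\sigma=\{(t,\mathbf{y}):t_P\leq t\leq t_Q,\
|\mathbf{y}-\mathbf{y}_\sigma(t)|\leq\varepsilon\}
\]
all lie in $\sP$ and $\Theta_0\subset\sN$.

The set $J$ of those $\sigma$ with $\Theta_\sigma\subset\widehat\sN$ contains
$0$ and is open. Let $\sigma\in\bar J$. The end discs of $\Theta_\sigma$ are
those of $\Theta_0$. A point of $\Theta_\sigma$ where
$f:=|\mathbf{y}-\mathbf{y}_\sigma(t)|-\varepsilon$ is negative lies in
$\Theta_{\sigma'}$ for some $\sigma'\in J$. At the remaining points $f=0$ and
$|\partial_tf|<1=|\nabla_{\mathbf{y}}f|$, so Step 1 applies. Hence $J$ is
closed, and $J=[0,1]$.
\end{proof}

\section{Local leaf nets and holographic RG flow}

We regard an observable as belonging to a piece of a leaf if it can be
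measured in every neighbourhood of that piece. This makes sense for the
boundary too.

\begin{definition}
The {\bf leaf net} at depth $z\geq0$ is
\begin{equation}\label{e:leaf}
\fC_z(\sK)=\bigcap\bigl\{\fA(\sN\cap\sP):\ \sN\subset\sM_{d+1}\text{ open},\
\sK\times\{z\}\subset\sN\bigr\}.
\end{equation}
\end{definition}

\begin{proposition}\label{p:leaf}
One has $\fC_z(\sK)=\fA(\sD_z(\sK))$; in particular, $\fC_0=\fB$. Each $\fC_z$
is an isotonous, additive, local and Poincar\'e covariant net on $\sM_d$ with
cyclic vacuum $\Omega$.
\end{proposition}

\begin{proof}
The set $I^+(p,z)\cap I^-(q,z)$ is admissible in (\ref{e:leaf}), which gives
one inclusion. Conversely, let $\sN$ be admissible and $Y\in\sD_z(\sK)$. Take
$p',q'$ on the open segment from $p$ to $q$, close to its ends, and then take
$z'>z$ close to $z$. The segment from $(p',z')$ to $(q',z')$ lies in
$\sN\cap\sP$, and the double cone it spans contains $Y$. By Proposition
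\ref{p:tube} and additivity, $\fA(\sD_z(\sK))\subset\fA(\sN\cap\sP)$.

Isotony and covariance are clear, and cyclicity follows from Lemma
\ref{l:basic}. Locality follows from $\sD_z(\sK)\subset\sK\times(0,\infty)$.
If diamonds with tips $p_i,q_i$ cover $\sK$, then
$\bigcup_iI^+(p_i,z)\cap I^-(q_i,z)$ is admissible in (\ref{e:leaf}). This
gives additivity.
\end{proof}

For comparison, the trace of $\sD_0(\sK_r)$ on the leaf at depth $z\in(0,r)$
lies in the diamond of radius $(r^2-z^2)^{1/2}$. Two overlapping wedges can
therefore have spacelike separated traces, and by Lemma \ref{l:basic}(iii)
their algebras do not commute. So the leaf nets of \cite{rib1} are not local
for any AdS net in our sense.

The RG acts on a net $\fN$ on $\sH$ by
$(R_\lambda\fN)(\sK)=U_\lambda^*\,\fN(\lambda\sK)\,U_\lambda$, where
$U_\lambda$ implements the dilation by $\lambda$. Proposition \ref{p:leaf}
gives
\begin{equation}\label{e:flow}
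R_\lambda\fC_z=\fC_{z/\lambda}.
\end{equation}
Thus the leaves with $z>0$ form a single trajectory, and $\fB$ is a fixed
point.

\subsection{The UV/IR connection}

For isotonous nets $\fM,\fN$ on the same Hilbert space, indexed by diamonds,
write $\fM\preceq_\delta\fN$ if $\fM(\sK)\subset\fN(\sK^\delta)$ for all $\sK$.
Put
\begin{equation}
\dist(\fM,\fN)=\inf\{\delta\geq0:\ \fM\preceq_\delta\fN\text{ and }
\fN\preceq_\delta\fM\}\in[0,\infty].
\end{equation}
This is the resolution at which the two nets localize observables in the same
way. It obeys the triangle inequality because
$(\sK^\delta)^{\delta'}=\sK^{\delta+\delta'}$. The definition is modelled on
the interleaving distance of persistent homology \cite{chazal}.

\begin{theorem}[Sharp UV/IR connection]\label{t:uvir}
For every AdS net and all $z,w\geq0$,
\begin{equation}
\fC_z\preceq_{|z-w|}\fC_w\qquad\text{and}\qquad\dist(\fC_z,\fC_w)=|z-w| .
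\end{equation}
In particular $\dist(R_\lambda\fC_z,\fB)=z/\lambda$, and for $r>z$
\begin{equation}
\fB(\sK_{r-z})\subset\fC_z(\sK_r)\subset\fB(\sK_{r+z}).
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta=|z-w|$. The vectors from $(p-\delta n,w)$ to $(p,z)$ and from
$(q,z)$ to $(q+\delta n,w)$ are future lightlike or zero. Hence
$\sD_z(\sK)\subset\sD_w(\sK^\delta)$, which gives the inclusions.

Now let $z>w$ and $\delta<z-w$. For $\zeta$ slightly less than $z+r$, the point
$(0,\zeta)$ lies in $\sD_z(\sK_r)$ and satisfies $\zeta-w>r+\delta$. It
therefore has a neighbourhood $\sO\subset\sD_z(\sK_r)$ spacelike to
$\sD_w(\sK_{r+\delta})$. If $\fC_z(\sK_r)\subset\fC_w(\sK_{r+\delta})$, then
$\fA(\sO)$ is abelian by locality, contrary to Lemma \ref{l:basic}(iii).
\end{proof}

\subsection{The infrared limit}

We now compare the scaling algebras of Buchholz and Verch \cite{bv}, taken at
large distances. Let $\fN$ be a leaf net. Denote by $\underline\fN(\sK)$ the
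C*-algebra of bounded functions
$[1,\infty)\ni\lambda\mapsto\underline A_\lambda\in\fN(\lambda\sK)$ such that
\begin{equation}\label{e:cont}
\sup_\lambda\|U(\Lambda,\lambda a)\underline A_\lambda U(\Lambda,\lambda a)^*
-\underline A_\lambda\|\to0\qquad\text{as }(\Lambda,a)\to(\mathbf 1,0)
\end{equation}
in the Poincar\'e group. Identify two bounded $B(\sH)$-valued functions if
their difference tends to zero in norm as $\lambda\to\infty$. Let
$\fN^{\rm IR}(\sK)$ be the C*-algebra generated by the classes of elements of
$\underline\fN(\widetilde\sK)$, for all diamonds $\widetilde\sK\Subset\sK$.

Each ultrafilter $\sU$ on $[1,\infty)$ tending to infinity defines a state
$\omega_\sU(\underline A)=\lim_\sU\langle\Omega,\underline A_\lambda\Omega\rangle$
on the net $\fN^{\rm IR}$. The net of weak closures in its GNS representation
is an \emph{infrared scaling limit} of $\fN$.

Let $E_R$ be the projection onto energies at most $R$, for the Poincar\'e time
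translations. The \emph{Haag--Swieca condition} \cite{hs} for $\fB$ says that
the sets $\{E_RA\Omega:A\in\fB(\sK),\ \|A\|\leq1\}$ are precompact.

\begin{theorem}[Infrared limit]\label{t:ir}
For all $z$ and $\sK$ one has $\fC_z^{\rm IR}(\sK)=\fB^{\rm IR}(\sK)$. If $\fB$
satisfies the Haag--Swieca condition, every infrared scaling limit of $\fC_z$
is unitarily equivalent to $\fB$, together with its vacuum and Poincar\'e
action.
\end{theorem}

\begin{proof}
Let $\underline A\in\underline\fC_z(\widetilde\sK)$, and choose
$\varepsilon>0$ with $\widetilde\sK^\varepsilon\Subset\sK$. For
$\lambda\geq z/\varepsilon$, Theorem \ref{t:uvir} gives
$\underline A_\lambda\in\fB((\lambda\widetilde\sK)^z)\subset
\fB(\lambda\widetilde\sK^\varepsilon)$. Setting $\underline A_\lambda=0$ for
smaller $\lambda$ preserves both (\ref{e:cont}) and the class of
$\underline A$. So $\fC_z^{\rm IR}(\sK)\subset\fB^{\rm IR}(\sK)$. The converse
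is proved in the same way.

It remains to treat $\fB$, for which we use the argument of \cite{bv} on
dilation invariant theories. For $\underline A\in\underline\fB(\widetilde\sK)$
put $A_\lambda=U_\lambda^*\underline A_\lambda U_\lambda\in\fB(\widetilde\sK)$,
and let $\Phi(\underline A)$ be the weak limit of $A_\lambda$ along $\sU$. By
(\ref{e:cont}), $\sup_\lambda\|(U(te_0)-1)A_\lambda\Omega\|\to0$ as $t\to0$.
Hence $\sup_\lambda\|(1-E_R)A_\lambda\Omega\|\to0$ as $R\to\infty$. The vectors
$A_\lambda\Omega$ thus form a precompact set, and converge in norm along $\sU$.
Since $\Omega$ is cyclic for $\fB(\widetilde\sK)'$, the operators $A_\lambda$
converge strongly.

Consequently $\Phi$ extends to a Poincar\'e equivariant *-homomorphism on
$\fB^{\rm IR}$, with $\omega_\sU=\langle\Omega,\Phi(\cdot)\Omega\rangle$. Taking
$A_\lambda$ constant, we see that $\Phi(\fB^{\rm IR}(\sK))$ contains the smooth
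averages of any element of $\fB(\widetilde\sK)$, $\widetilde\sK\Subset\sK$,
over sufficiently small Poincar\'e transformations. By additivity its weak
closure is $\fB(\sK)$. So $\Phi$ is the GNS representation of $\omega_\sU$, and
the limit net is $\fB$.
\end{proof}

\section{Leaf duality}

So far all nets were compared inside one bulk theory. We now ask what a leaf
net retains when it is given only up to unitary equivalence. For this we
impose one more condition.
\begin{itemize}
\item\textbf{Time-slice property:} $\fA(\sW)\subset\fA(\sN)$ for every open set
$\sN\supset\Sigma$.
\end{itemize}
By covariance, the same then holds for $g\sW$ and $g\Sigma$, $g\in G$.
Physically, the bulk dynamics is causal and nothing enters through the boundary.
The condition concerns the bulk net only.

\subsection{Depth as an invariant}

Let $\fN$ be any isotonous net of von Neumann algebras indexed by diamonds. For
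$a<b$, the \emph{band algebra} $\fN[n;a,b]$ is generated by the $\fN(\sK)$ for
which $\sK$ has axis $n$ and lies in $\{a<n\cdot x<b\}$. We omit $n$ when
$n=e_0$. Clearly
\begin{equation}\label{e:bandlip}
\fM\preceq_\delta\fN\quad\Longrightarrow\quad
\fM[n;a,b]\subset\fN[n;a-\delta,b+\delta].
\end{equation}
Proposition \ref{p:leaf} and additivity give
\begin{equation}\label{e:band}
\fC_z[n;a,b]=\fA\bigl(\{(x,\zeta)\in\sP:\
a+|\zeta-z|<n\cdot x<b-|\zeta-z|\}\bigr).
\end{equation}
By locality, $\fB[n;a,b]$ commutes with the algebra of the region
\begin{equation}\label{e:compl}
\sN(n;a,b)=\{(x,\zeta):\ n\cdot x-\zeta<a,\ \ n\cdot x+\zeta>b\}\subset\sP .
\end{equation}

\begin{lemma}\label{l:band}
Assume the time-slice property. Then
\begin{enumerate}
\item[\rm(i)] $\fC_z[n;a,b]=\fB[n;a-z,b+z]$ whenever $b-a\geq2z$;
\item[\rm(ii)] $\fB[a,b]\cap\fB[a',b']=\mathbb{C}1$ whenever $a<b<a'<b'$.
\end{enumerate}
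\end{lemma}

\begin{proof}
(i) The inclusion $\subset$ follows from Theorem \ref{t:uvir} and
(\ref{e:bandlip}). For the converse we may take $n=e_0$ and $-a=b=r\geq z$.
The region in (\ref{e:band}) is then a neighbourhood of
$\{t=0,\ 0<\zeta<r+z\}$. This set contains the bases of all spatial translates
of the wedge $\sD_0(\sK_{r+z})$. The algebras of these wedges generate
$\fB[-r-z,r+z]$, so the time-slice property gives the claim.

(ii) Put $u=t-\zeta$ and $v=t+\zeta$. The intersection commutes with
$\fA(\sN)$, where
\[
\sN=\{u<a,\ v>b\}\cup\{u<a',\ v>b'\}.
\]
Fix $t_0\in(b,a')$, and let $Y\in\sP$ have time coordinate $t_0$. Then $u_Y<a'$
and $v_Y>b$. Choose $v_1\in(b,v_Y)$ and $u_2\in(u_Y,a')$. Consider the segment
with $\mathbf{x}=\mathbf{x}_Y$ running from $(u,v)=(v_1-M,v_1)$ to
$(u_2,u_2+M)$. For large $M$ it is timelike, starts in $I^-(Y)$ and ends in
$I^+(Y)$. Its points satisfy $u<a'$, $v>b$ and $v-u=M$. If $M>b'-a$, each of
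them has $u<a$ or $v>b'$, so the segment lies in $\sN$.

By Proposition \ref{p:tube}, $\widehat\sN$ contains the whole slice $t=t_0$.
The wedges based on this slice exhaust $\sP$. Hence $\fA(\sN)=\fA(\sP)=B(\sH)$,
by the time-slice property and Lemma \ref{l:basic}(ii).
\end{proof}

By (i), two disjoint time bands on a leaf can have observables in common. One
may think of a signal that leaves the leaf during the first band, is reflected
at the boundary, and returns during the second.

\begin{definition}
The {\bf echo time} $\tau(\fN)\in[0,\infty]$ is the supremum of $a'-b$ over all
$a<b<a'<b'$ with $\fN[a,b]\cap\fN[a',b']\neq\mathbb{C}1$. It is zero if there
are no such bands.
\end{definition}

This is an invariant under unitary equivalence. It is close in spirit to the
causal depth parameter of \cite{gl}, but it uses intersections in place of
commutants, and it locates one leaf inside the bulk. To compare nets up to
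unitary equivalence, put
\begin{equation}
\Dist(\fM,\fN)=\inf_V\dist(V\fM V^*,\fN),
\end{equation}
where $V$ runs over all unitaries between the two Hilbert spaces. Call $\fN$
\emph{scale invariant} if it is unitarily equivalent to
$\sK\mapsto\fN(\lambda\sK)$ for some $\lambda\neq1$. This class contains all
fixed points and all periodic points of the RG.

\begin{theorem}[Intrinsic depth]\label{t:echo}
For an AdS net with the time-slice property and all $z,w\geq0$,
\begin{equation}
\tau(\fC_z)=2z,\qquad\Dist(\fC_z,\fC_w)=|z-w|,\qquad
\min_{\fN\text{ scale invariant}}\Dist(\fC_z,\fN)=z .
\end{equation}
The minimum is attained at $\fN=\fB$. In particular, the leaf nets are pairwise
inequivalent.
\end{theorem}

\begin{proof}
By (\ref{e:bandlip}), $\fM\preceq_\delta\fN$ implies
$\tau(\fM)\leq\tau(\fN)+2\delta$. Unitary invariance then gives
\begin{equation}\label{e:lip}
\tau(\fM)\leq\tau(\fN)+2\Dist(\fM,\fN).
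\end{equation}
Lemma \ref{l:band}(ii) says that $\tau(\fB)=0$, so $\tau(\fC_z)\leq2z$ by
Theorem \ref{t:uvir}. Conversely, take two bands of length at least $2z$ with
$0<a'-b<2z$. By Lemma \ref{l:band}(i),
\[
\fC_z[a,b]\cap\fC_z[a',b']\supset\fB[a'-z,b+z],
\]
and the right side is non-trivial by Lemma \ref{l:basic}(iii). Thus
$\tau(\fC_z)=2z$.

Now (\ref{e:lip}) gives $\Dist(\fC_z,\fC_w)\geq|z-w|$, and Theorem \ref{t:uvir}
gives equality. A scale invariant net satisfies $\tau=\lambda\tau$, so its echo
time is $0$ or $\infty$. In both cases (\ref{e:lip}) shows that its distance
from $\fC_z$ is at least $z$.
\end{proof}

\subsection{Reconstruction of the bulk}

We shall use the following result, which applies to $\fB$ by Proposition
\ref{p:leaf}.

\begin{quoted}[{Brunetti, Guido and Longo \cite[Theorem 2.3]{bgl}}]
Consider a local, additive, conformally covariant net on $\sM_d$ with positive
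energy and cyclic vacuum. If $d=2$, assume that parity is unitarily
implemented. Then the modular group of the algebra of a diamond $\sK$ is
$U(\Lambda^\sK_s)$, where $\Lambda^\sK_s\in G$ are the conformal boosts
preserving $\sK$. Moreover, the covariant extension of the net to the Einstein
cylinder satisfies Haag duality.
\end{quoted}

For $\fB$, the last assertion reads $\fB(\sK_1)'=\fA(\sW')$. In this subsection
we assume that parity is implemented on $\fB$ if $d=2$.

\begin{proposition}\label{p:rec}
Assume the time-slice property, and let $\sK$ have tips $p,q$. Then
\begin{equation}\label{e:rec}
\fB(\sK)=\bigcap\fC_z[n;a+z,b-z],
\end{equation}
where the intersection runs over all future timelike unit vectors $n$ and all
$a\leq n\cdot p$, $b\geq n\cdot q$ with $b-a\geq4z$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:band}(i), the right side is
$\mathfrak{R}=\bigcap\fB[n;a,b]$. Since $z$ is arbitrary, covariance allows us
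to take $\sK=\sK_1$. A point $(x,\zeta)\in\sW$ satisfies
$n\cdot(x-p)\geq((x-p)\cdot(x-p))^{1/2}>\zeta$, and likewise
$n\cdot(q-x)>\zeta$. So (\ref{e:band}) gives $\fB(\sK_1)\subset\mathfrak{R}$.

For the converse, $\mathfrak{R}$ commutes with $\fA(\sN)$, where $\sN$ is the
union of the regions (\ref{e:compl}) over all admissible $n,a,b$. A point
$(x,\zeta)$ lies in $\sN$ if
\begin{equation}\label{e:inN}
\zeta>2z\qquad\text{and}\qquad\zeta>|n\cdot x|+n^0\quad\text{for some }n .
\end{equation}
Indeed, one can then take $a$ slightly above $n\cdot x-\zeta$ and $b$ slightly
below $n\cdot x+\zeta$.

Write $\mathbf{x}=\rho\sin\theta\,\mathbf{e}$ and $\zeta=\rho\cos\theta$, with
$|\mathbf{e}|=1$ and $0\leq\theta<\pi/2$. Take
$n=(1-\beta^2)^{-1/2}(1,\beta\mathbf{e})$ with $|\beta|\leq\sin\theta$. The
second condition in (\ref{e:inN}) becomes
\[
\rho\cos\theta\,(1-\beta^2)^{1/2}>|t-\beta\rho\sin\theta|+1 .
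\]
The left side is at least $\rho\cos^2\theta$. The minimum of the right side
over $\beta$ is $\max(0,|t|-\rho\sin^2\theta)+1$. Hence $\sN$ contains every
point with
\begin{equation}\label{e:suff}
\rho>|t|+1\qquad\text{and}\qquad\rho\cos^2\theta>1+2z .
\end{equation}

Let $Y\in\Sigma'$ have coordinates $\rho_0>1$, $\theta$ and $\mathbf{e}$. Keep
$\theta$ and $\mathbf{e}$ fixed, and consider the timelike curve
\[
\rho(t)=\rho_1+(t^2+M^2)^{1/2},\qquad1<\rho_1<\rho_0,\qquad M\cos^2\theta>1+2z .
\]
It lies in $\sN$ by (\ref{e:suff}). For large $|t|$ we have
$|\rho(t)-\rho_0|<|t|$, so the curve runs from $I^-(Y)$ to $I^+(Y)$.
Proposition \ref{p:tube} gives $\Sigma'\subset\widehat\sN$. By the time-slice
property, $\fA(\sN)\supset\fA(\sW')=\fB(\sK_1)'$. Therefore
$\mathfrak{R}\subset\fB(\sK_1)$.
\end{proof}

Since $z=\tau(\fC_z)/2$, the right side of (\ref{e:rec}) is defined by the leaf
net alone. This leads to the extension of Rehren duality announced in the
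Introduction.

\begin{theorem}[Leaf duality]\label{t:dual}
Let $(\fA^j,U^j,\Omega^j)$, $j=1,2$, be AdS nets with the time-slice property,
with parity implemented on their boundary nets if $d=2$. Let $z>0$, $w\geq0$,
and let $V$ be a unitary with $V\Omega^1=\Omega^2$. The following are
equivalent:
\begin{enumerate}
\item[\rm(a)] $V\fC^1_z(\sK)V^*=\fC^2_w(\sK)$ for every diamond $\sK$;
\item[\rm(b)] $z=w$, $\,VU^1(g)V^*=U^2(g)$ for every $g\in G$, and
$V\fA^1(\sO)V^*=\fA^2(\sO)$ for every open $\sO\subset AdS$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a). Theorem \ref{t:echo} gives $z=w$, and then
Proposition \ref{p:rec} gives $V\fB^1(\sK)V^*=\fB^2(\sK)$ for all $\sK$. As $V$
maps one vacuum to the other, it intertwines the modular groups of these
algebras. Thus $VU^1(\Lambda^\sK_s)V^*=U^2(\Lambda^\sK_s)$.

For the diamond with tips $\pm rn$, the generator of $\Lambda^\sK_s$ is a
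non-zero multiple of $r^2P_n-S_n$. Here $P_n$ and $S_n$ generate the
translations and the special conformal transformations along $n$. By varying
$r$ and $n$ we obtain all $P_n$ and $S_n$, and these generate the Lie algebra
of $G$. So $V$ intertwines $U^1$ and $U^2$.

By (a), Proposition \ref{p:leaf} and covariance, $V$ now identifies the
algebras of all regions $g\sD_z(\sK_r)$ with $g\in G$ and $r<z$. These regions
form a base of the topology of $AdS$. Additivity completes the proof.
\end{proof}

\subsection{Boundary conditions}

The reflective and transparent boundary conditions of \cite{ais} show that the
time-slice property can be satisfied, and that it cannot be omitted.

\emph{Reflective case.} Take the net of Weyl operators of the Klein--Gordon
field with $m^2>-d^2/4$ and Dirichlet boundary conditions, in its vacuum
representation. It is an AdS net. The slice $t=0$ is conformally an open
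hemisphere. In global time the rescaled field obeys $\ddot\varphi=-L\varphi$,
where $L\geq c>0$ is the Friedrichs extension of a Schr\"odinger operator on
that hemisphere \cite{iw}.

A test function supported in $\sW$ has Cauchy data in
$D(L^{1/2})\oplus L^2$. By locality they vanish for $\rho>\rho_1$, for some
$\rho_1<1$. Approximate them in this space by smooth data of compact support.
Then multiply by a fixed smooth cutoff, equal to $1$ for $\rho\leq\rho_1$ and
supported in $\rho<1$; this is a bounded operation on the form domain. The
resulting data lie in $C_c^\infty(\Sigma)$, so they come from test functions in
any given neighbourhood of $\Sigma$. They converge to the original data in the
weaker one-particle norm, and the Weyl operators converge strongly. Hence the
time-slice property holds.

\emph{Transparent case.} Let $\mathfrak{F}$ be the net of the conformal free
scalar field on the $(d+1)$-dimensional Einstein cylinder. Identify $AdS$
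conformally with half of the cylinder, and put $\fA(\sO)=\mathfrak{F}(\sO)$.
This is an AdS net, so Theorems \ref{t:uvir} and \ref{t:ir} apply. The flat
timelike tube theorem gives
$\fC_z(\sK)=\mathfrak{F}(I^+(p,z)\cap I^-(q,z))$. The translations of
$\sM_{d+1}$ in the direction $\zeta$ are symmetries of $\mathfrak{F}$ and fix
the vacuum. They make all the nets $\fC_z$ unitarily equivalent. Thus Theorems
\ref{t:echo} and \ref{t:dual} are false without the time-slice property.

\end{document}
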